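\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re\,}\nolimits}
\def\hf{{\textstyle{1 \over 2}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\fp{{\mathfrak p}}
\def\Nm{\mathop{\rm N}\nolimits}
\def\disc{\mathop{\rm disc}\nolimits}

\title{From Li's positivity to a prime number theorem\\ for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume the Riemann Hypothesis for Dedekind zeta functions, of which proofs have recently been announced. We show that the $L$-function of every abelian variety over every number field has no zero on the edge of its critical strip, and that the coefficients of $1/L$ satisfy the prime number theorem in the form $\sum_{n\le x}\mu_A(n)\ll x(\log x)^{-1+\eps}$. Neither automorphy nor analytic continuation is assumed.
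\end{abstract}
\bigskip

\emph{Li's criterion} expresses the Riemann Hypothesis for a zeta function as the positivity of a sequence $\lambda_n$ \cite{Li,BL}, and Voros showed that the growth of $\lambda_n$ already decides the question \cite{V}. Both criteria presuppose an analytic continuation. For the $L$-function of a general abelian variety $A$ none is known. Even the first step towards its Riemann Hypothesis, the absence of zeros on $\Re s=1$, has so far been reached only through automorphy. Here we take that step for \emph{all} abelian varieties over \emph{all} number fields, using only the positivity that the Riemann Hypothesis gives for Dedekind zeta functions.

We first put this positivity in a finite form (\ref{POS}), for a quadratic character of a number field. For each $r$ we then construct a family of such characters whose mean value at $p$ is $-r/\sqrt p$ times the normalized Frobenius trace of $A$; see (\ref{MEAN}). This holds for primes up to $X$, while the discriminants stay below a power of $X$ whose exponent \emph{does not depend on $r$}; see (\ref{DISC}). A zero of $L(s,A)$ on $\Re s=1$ would thus be felt $r$ times in an inequality that tolerates it only boundedly often. Letting $r\to\infty$ gives the bounds (\ref{T1})--(\ref{T3}). They imply that zeta functions of arithmetic schemes have no poles on their first critical line (\ref{SCH}). The conclusion is one-sided: it excludes zeros of $L(s,A)$ on $\Re s=1$, but not poles.

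\section{Setting and notations.}

By ERH we mean the Riemann Hypothesis for the Dedekind zeta functions of all number fields. Alp\"oge announced a formal proof for Dirichlet $L$-functions in November 2026 (see the written account \cite{Liu1}). Proofs have since been announced for totally real and CM fields \cite{Liu2}, and for ERH itself \cite{ERH}. We have not checked them, so \emph{ERH is kept as a hypothesis throughout}. It is the only unproved input in the main theorem.

Restriction of scalars preserves the $L$-function of an abelian variety \cite{Mi}. We may therefore take $A$ over $\Q$, of dimension $g\ge1$. With the centre of the strip at $\hf$, write
\begin{equation}\label{LA}
L(s,A)=\prod_p\prod_{j=1}^{2g}\bigl(1-\alpha_j(p)p^{-s}\bigr)^{-1},\qquad
\frac1{L(s,A)}=\sum_{n\ge1}\frac{\mu_A(n)}{n^s},
\end{equation}
for $s=\sigma+\mi t$, $\sigma>1$. All $|\alpha_j(p)|\le1$. At a good prime, $|\alpha_j(p)|=1$ and the $\sqrt p\,\alpha_j(p)$ are the Frobenius eigenvalues on $H^1(A)$, where $H^i$ is geometric \'etale cohomology. The sum $a(p)=\sum_j\alpha_j(p)$ is real.

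Besides the standard facts on \'etale cohomology, including Deligne's bounds \cite{D1}, we use four results.

\medskip\noindent
(C) \emph{Chebotarev's theorem under ERH} \cite{LO}, \cite[Th\'eor\`eme~4]{S2}. Let $F/\Q$ be Galois with group $G$. The number of unramified $p\le x$ with Frobenius in a conjugacy class $\mathcal C$ is
\[
\frac{|\mathcal C|}{|G|}\,{\rm Li}(x)+O\bigl(\sqrt x\,(\log|d_F|+[F:\Q]\log x)\bigr).
\]

\noindent
(H) \emph{Hilbert's irreducibility theorem}, in Schinzel's form \cite{Sc}. Given finitely many irreducible polynomials in $\Q[c_1,\dots,c_k,T]$ of positive degree in $T$, there is a coset of some $M\Z^k$ such that they all stay irreducible in $\Q[T]$ for $c$ in that coset. Passing to a smaller coset, one can also avoid the zeros of a given nonzero polynomial in $c$.

\medskip\noindent
(B) \emph{Bourgain's multilinear bound} \cite[Theorem~A]{Bo}, in a special case. There is an absolute $\eta>0$ such that, for large $p$, for sets $I_1,\dots,I_{12}\subset\F_p$ with $|I_l|>p^{1/10}$, and for $c\in\F_p^\times$,
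\[
\Bigl|\sum_{x_l\in I_l}\e^{2\pi\mi\,c\,x_1\cdots x_{12}/p}\Bigr|\le p^{-\eta}\,|I_1|\cdots|I_{12}| .
\]

\noindent
(G) \emph{Hal\'asz's theorem}, in the form of \cite[Theorem~1.1]{GHS}. Let $F(s)=\sum c(n)n^{-s}$ be an Euler product such that the coefficients of $-F'/F$ are at most $k\Lambda(n)$ in modulus. Then, for large $x$,
\[
\sum_{n\le x}c(n)\ll_k\frac x{\log x}\int_{1/\log x}^1\ \max_{|t|\le(\log x)^k}
\Bigl|\frac{F(1+\delta+\mi t)}{1+\delta+\mi t}\Bigr|\frac{\d\delta}{\delta}
+\frac{x(\log\log x)^k}{\log x}.
\]

We also use the following consequence of Chebyshev's bound, obtained by splitting the sum at $p=\log|\Delta|$. For any nonzero integer $\Delta$,
\begin{equation}\label{DIV}
\sum_{p\mid\Delta}\frac{\log p}{\sqrt p}\ll\sqrt{\log|\Delta|}\,.
\end{equation}

\section{A finite form of Li's positivity.}

Let $K$ be a number field of degree $D$, let $K'/K$ be a quadratic extension, and let $\chi$ be its character. The function $L(s,\chi)=\zeta_{K'}(s)/\zeta_K(s)$ is entire. Its completion is
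\[
\xi(s)=q^{s/2}\,\Gamma_{\mathbb R}(s)^{D_+}\Gamma_{\mathbb R}(s+1)^{D_-}L(s,\chi),
\qquad D_++D_-=D,\quad q=|d_{K'}/d_K|,
\]
with $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. It is entire of order one and satisfies $\xi(s)=\xi(1-s)$. By ERH its zeros $\rho$ lie on the critical line, so
\begin{equation}\label{HER}
\Re\frac{\xi'}{\xi}(s)=\sum_\rho\Re\frac1{s-\rho}>0\qquad(\sigma>\hf).
\end{equation}
This is the positivity behind Li's criterion \cite{La}: with $z=1-1/s$, the function $\xi'/\xi$ equals $(1-z)^2\sum_n\lambda_nz^{n-1}$. By Stirling's formula, (\ref{HER}) gives
\begin{equation}\label{HER2}
-\Re\frac{L'}{L}(s,\chi)\le\hf\log|d_{K'}|+O\bigl(D\log(|t|+2)\bigr)\qquad(\hf<\sigma\le2).
\end{equation}

Write $-L'/L(s,\chi)=\sum_n\Lambda(n)b(n)n^{-s}$. If $f_\fp$ denotes the residue degree of a prime $\fp$ of $K$, then
\[
b(p)=\sum_{\fp\mid p,\ f_\fp=1}\chi(\fp),\qquad
|b(p^k)|\le\nu(p^k):=\sum_{\fp\mid p,\ f_\fp\mid k}f_\fp\le D .
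\]
For $U\ge2$, the Fej\'er kernel $k_U(\tau)=(1-\cos U\tau)/(\pi U\tau^2)$ is nonnegative and has mass one, and
\[
-\int_{\mathbb R}\frac{L'}{L}(s+\mi\tau,\chi)\,k_U(\tau)\,\d\tau
=\sum_n\frac{\Lambda(n)b(n)}{n^s}\Bigl(1-\frac{\log n}U\Bigr)_+ .
\]
This holds for $\sigma>1$ by absolute convergence. It persists for $\sigma>\hf$ by analytic continuation, since $L'/L$ grows at most logarithmically on closed vertical strips there. Insert (\ref{HER2}), use $\int\log(1+|\tau|)\,k_U(\tau)\,\d\tau\ll1$, and let $\sigma\to\hf$. We obtain
\begin{equation}\label{FEJ}
\sum_n\frac{\Lambda(n)b(n)}{\sqrt n}\,\phi(n)\le\hf\log|d_{K'}|+O\bigl(D\log(|t|+2)\bigr),
\end{equation}
where
\[
\phi(n)=\cos(t\log n)\Bigl(1-\frac{\log n}{U}\Bigr)_+ .
\]

The terms $n=p^k$ with $k\ge3$ contribute $O(D)$. For $k=2$ the trivial bound $O(DU)$ is too weak. We therefore assume that \emph{the Galois group of $K$ is doubly transitive} on the $D$ embeddings of $K$. The permutation representation is then the sum of two absolutely irreducible real representations. By the Frobenius--Schur formula, the square of a group element has two fixed points on average.

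For $p\nmid d_K$, the number $\nu(p^2)$ counts the fixed points of ${\rm Frob}_p^2$. Put $\cL=U+\log|d_{K'}|$. The Galois closure of $K$ has degree at most $D!$ and logarithmic discriminant $O_D(\cL)$. Use $\nu\le D$ for $p\le\cL^4$, use (\ref{DIV}) for $p\mid d_K$, and use (C) with partial summation for the other primes. This gives
\[
\sum_{p\le\e^U}\frac{\nu(p^2)\log p}{p}\le2U+O_D(\sqrt{\cL}) .
\]
Hence, for all $U\ge2$ and all real $t$,
\begin{equation}\label{POS}
\sum_p\frac{b(p)\log p}{\sqrt p}\,\phi(p)\le\hf\log|d_{K'}|+2U+O_D\bigl(\sqrt{\cL}+\log(|t|+2)\bigr).
\end{equation}
The degree $D$ enters only through the error term.

\section{Number fields biased by $A^r$, $r\to\infty$.}

Fix $r\ge3$. Until we let $r$ vary, implied constants may depend on $A$, on $r$, and on the data $f,h,u^0,M$ fixed below. They do not depend on $p$, $t$, $U$ or the member of the family.

\subsection*{[The surface]}

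The quotient of $A^r$ by $\pm1$ is a projective variety over $\Q$. The quotient map is \'etale of degree two away from the finitely many $2$-torsion points. By Bertini's theorem, we can cut the quotient by $rg-2$ hyperplanes over $\Q$ so that each successive section is smooth and avoids the images of those points. Call the last section $S$ and its preimage $S'\subset A^r$.

The successive preimages are smooth, and each is an ample divisor in the one before. By the weak Lefschetz theorem, the surface $S'$ is geometrically connected and $H^1(S')\simeq H^1(A)^{\oplus r}$. The involution acts on this space by $-1$, so $H^1(S)=0$. Poincar\'e duality determines $H^3$, and the trace formula gives, for almost all $p$,
\[
\#S'(\F_p)=p^2-r\,a(p)\,p^{3/2}+O(p),\qquad \#S(\F_p)=p^2+O(p).
\]

The surface $S$ is birational over $\Q$ to a hypersurface $\Sigma:\ f(x,y,z)=0$, with $f$ absolutely irreducible of total degree $m$. After a linear change of coordinates and a rescaling of $z$, we may assume that $f\in\Z[x,y,z]$ and that $z^m$ has coefficient $1$ in $f$. Likewise, $S'$ is birational to the integral surface $\Sigma':\ f=0,\ w^2=h$, for some $h\in\Z[x,y,z]$. A birational change alters the point count of a surface by $O(p)$. Subtracting the two counts, we get for all odd $p$
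\begin{equation}\label{SUR}
\sum_{P\in\Sigma(\F_p)}\Bigl(\frac{h(P)}p\Bigr)=-r\,a(p)\,p^{3/2}+O(p).
\end{equation}

\subsection*{[The fields]}

Put
\begin{equation}\label{PAR}
n=\max(m,\deg h),\qquad R=mn^2,\qquad N=72n,\qquad D=mN^2=5184\,R .
\end{equation}
Let $W$ be the lattice of polynomials in $\Z[x,y,z]$ of total degree at most $N/2$. For $u=(u_1,u_2)\in W^2$, define
\[
\cO=\Z[x,y,z]/(f,\ x^N+u_1,\ y^N+u_2),\qquad \cO'=\cO[w]/(w^2-h),
\]
and set $K=\cO\otimes\Q$, $K'=\cO'\otimes\Q$, $Z_u={\rm Spec}\,\cO$.

In the graded lexicographic order with $z>y>x$, the three equations are monic, with pairwise coprime leading monomials $z^m,x^N,y^N$. They therefore form a Gr\"obner basis over any coefficient ring. So $\cO$ is free of rank $D$, with basis
\begin{equation}\label{BAS}
x^iy^jz^k\qquad(0\le i,j<N,\quad 0\le k<m).
\end{equation}

\medskip\noindent
1) \emph{There are $u^0\in W^2$ and $M\ge1$ such that, for every $u\equiv u^0\pmod M$, the algebras $K$ and $K'$ are fields and $K$ has doubly transitive Galois group.}

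Treat the coefficients of $u$ as coordinates on an affine space $\mathbb A$ over $\Q$. The equations define finite flat covers $Z$ and $Z'$ of $\mathbb A$, of degrees $D$ and $2D$. Solving for the constant terms of $u_1$ and $u_2$ identifies $Z$ and $Z'$ with the products of $\Sigma$ and $\Sigma'$ by an affine space. Both covers are therefore integral, and hence generically \'etale.

Let $Z^{(2)}$ be the complement of the diagonal in $Z\times_{\mathbb A}Z$. Two distinct points of $\Sigma$ impose independent linear conditions on each $u_i$, because $W$ contains $1,x,y,z$. So $Z^{(2)}$ is an affine-space bundle over the complement of the diagonal in $\Sigma\times\Sigma$. It is integral because $f$ is absolutely irreducible.

Over a dense open subset of $\mathbb A$, each of $Z'$ and $Z^{(2)}$ is finite \'etale and is given by one irreducible equation in one variable. By (H), their fibres are spectra of fields for all $u$ in some coset. For $Z'$ this says that $K'$, and so $K$, is a field. For $Z^{(2)}$ it is double transitivity. From now on $u$ lies in this coset.

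\medskip\noindent
2) \emph{Let $J$ be the Jacobian determinant of the three equations of $\cO$, let $\Nm$ be the norm from $K$ to $\Q$, and put $\Delta=\Nm(4hJ^2)$. Then $\Delta$ is a nonzero even integer divisible by $\disc\cO$ and by $\disc\cO'$.}

Call the equations $F_1,F_2,F_3$. For two triples of variables $P,P'$, write
\[
F_i(P)-F_i(P')=\sum_jF_{ij}(P,P')(P_j-P'_j),
\]
with polynomials $F_{ij}$ over $\Z$. On $Z_u(\mathbb C)^2$, the determinant $\det(F_{ij})$ vanishes when $P\ne P'$ and equals $J(P)$ when $P=P'$. Its image in $\cO\otimes\cO$ is $\sum c_{kl}\,e_k\otimes e_l$, where $(e_k)$ is the basis (\ref{BAS}) and $c$ is an integer matrix. With $E=(e_k(P))_{k,P}$, we thus have $E^{\rm T}cE={\rm diag}(J(P))$. Taking determinants gives $\det(c)\disc\cO=\Nm(J)$.

Next, the trace form on $\cO'=\cO\oplus\cO w$ gives $\disc\cO'=\Nm(4h)(\disc\cO)^2$. Finally, $J\ne0$ in $K$ by the Jacobian criterion, and $h\neq0$ because $K'$ is a field.

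\medskip\noindent
3) \emph{If the coefficients of $u$ are at most $B$ in modulus, with $B\ge1$, then $|\Delta|\ll B^{11D}$.}

For $P=(x,y,z)\in Z_u(\mathbb C)$ put $\|P\|=\max(1,|x|,|y|)$. The shape of $f$ gives $z\ll\|P\|$. The other two equations give $\|P\|^N\ll B\|P\|^{N/2}$, that is,
\begin{equation}\label{SIZ}
\|P\|^N\ll B^2 .
\end{equation}
At $P$, the derivatives of $x^N+u_1$ and $y^N+u_2$ are therefore $O(B^2)$, while $h$ and the derivatives of $f$ are $O(B)$. So $4hJ^2\ll B^{11}$ at each of the $D$ points.

\subsection*{[The average]}

Let $U\ge2$, $X=\e^U$ and $\ell=\lceil U/(R\log2)\rceil$. Let $\cB$ be the box of the $2^{\ell R}$ integer polynomials
\[
\sum_{0\le i,j<n,\ 0\le k<m}c_{ijk}\,x^iy^jz^k,\qquad 0\le c_{ijk}<2^\ell .
\]
They have degree less than $3n$, so a product of twelve of them lies in $W$. With $\eta$ as in (B), put $k_0=\lceil2/\eta\rceil$. Take independent uniform random elements $v_{ijl}$ of $\cB$, and set
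\begin{equation}\label{RAN}
u_i=u_i^0+M\sum_{j=1}^{k_0}\ \prod_{l=1}^{12}v_{ijl}\qquad(i=1,2).
\end{equation}
We write $\E$ for the average over this finite family.

In 3) we can take $B$ to be a constant multiple of $2^{12\ell}$, with $B\ge2^\ell$. By 2) and (\ref{PAR}), every member of the family satisfies
\begin{equation}\label{DISC}
\log|d_{K'}|\le\log|\Delta|\le132\,D\ell\log2+O(1)\le684288\,U+O(1).
\end{equation}
The coefficient of $U$ is absolute, because the degree $D$ is an absolute multiple of the dimension $R$ of the box. We now prove that
\begin{equation}\label{MEAN}
\sum_{p\le X}\frac{\log p}{\sqrt p}\,\Bigl|\,\E\,b(p)+\frac{r\,a(p)}{\sqrt p}\Bigr|\ll U^{5/8}.
\end{equation}

A bounded number of primes contributes $O(1)$. So we may assume that $p$ is odd and large enough for (B), that $p\nmid M$, and that $f$ is irreducible modulo $p$. Put
\[
\beta(p)=\sum_{P\in Z_u(\F_p)}\Bigl(\frac{h(P)}p\Bigr).
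\]
If $p\nmid\Delta$, the points of $Z_u(\F_p)$ correspond to the primes of $K$ of degree one above $p$, and $b(p)=\beta(p)$. Both numbers are always at most $D$ in modulus. By (\ref{DIV}) and (\ref{DISC}), replacing $b$ by $\beta$ in (\ref{MEAN}) costs $O(\sqrt U)$.

For each integer $e$ with $1\le e\le\ell R$, choose integers $0\le e_{ijk}\le\ell$ with sum $e$. Let $\cB_e$ be the sub-box defined by $0\le c_{ijk}<2^{e_{ijk}}$. It has $2^e$ elements, and $\cB$ is a disjoint union of translates of it. Let $\mathcal Q_e$ be the set of nonzero differences of elements of $\cB_e$, so that $|\mathcal Q_e|<4^e$.

To a prime $p\le X$ we attach the integer $e$ with $2^{10(e-1)}\le p<2^{10e}$. Then
\[
p^{1/10}<2^e\le2p^{1/10},\qquad e\le\log_2X\le\ell R .
\]
Call $P\in\Sigma(\F_p)$ \emph{special} if $Q(P)=0$ for some $Q\in\mathcal Q_e$, and \emph{ordinary} otherwise. This notion does not depend on $u$. Split $\beta=\beta_{\rm ord}+\beta_{\rm sp}$ accordingly.

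\medskip\noindent
\emph{Ordinary points.} If $P$ is ordinary, evaluation at $P$ is injective on every translate of $\cB_e$. Condition on the translates that contain the $v_{ijl}$. The values $v_{ijl}(P)$ are then independent and uniform on sets of size $2^e>p^{1/10}$. By (B), each product in (\ref{RAN}), evaluated at $P$, has all its nontrivial Fourier coefficients at most $p^{-\eta}$ in modulus. For the sum of $k_0$ independent products, the bound is $p^{-2}$.

Since $p\nmid M$, each of the equations $x^N+u_1=0$ and $y^N+u_2=0$ holds at $P$ with probability $p^{-1}+O(p^{-2})$. The two events are independent, so
\[
{\rm Prob}\bigl(P\in Z_u(\F_p)\bigr)=p^{-2}+O(p^{-3}).
\]

Each $Q\in\mathcal Q_e$ has coefficients less than $2^e<p$ in modulus, and degree less than $m$ in $z$. Modulo $p$ it is therefore nonzero and coprime to $f$, so it has $O(p)$ zeros on $\Sigma(\F_p)$. Hence there are $O(4^ep)=O(p^{6/5})$ special points. By (\ref{SUR}),
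\[
\E\,\beta_{\rm ord}(p)=-\frac{r\,a(p)}{\sqrt p}+O(p^{-4/5}).
\]
This error contributes $O(1)$ to (\ref{MEAN}).

\medskip\noindent
\emph{Special points.} Fix $u$. Each $Q\in\mathcal Q_e$ is a nonzero combination of the basis (\ref{BAS}). As $K$ is a field, $\Nm(Q)$ is a nonzero integer, and (\ref{SIZ}) gives $\log|\Nm(Q)|\ll U$. If $Q$ vanishes at a point of $Z_u(\F_p)$, then $p\mid\Nm(Q)$.

Among the primes attached to $e$, those with $\beta_{\rm sp}(p)\ne0$ therefore satisfy $\sum\log p\ll4^eU$. By Chebyshev's bound they also satisfy $\sum\log p\ll2^{10e}$. Since $|\beta_{\rm sp}|\le D$, we obtain
\[
\sum_{p\le X}\frac{\log p}{\sqrt p}\,|\beta_{\rm sp}(p)|\ll\sum_{e\ge1}\min\bigl(2^{5e},\,2^{-3e}U\bigr)\ll U^{5/8}.
\]
This proves (\ref{MEAN}).

\subsection*{[The limit]}

By 1), the inequality (\ref{POS}) applies to every member of the family. Average it, and insert (\ref{DISC}) and (\ref{MEAN}):
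\[
-r\sum_p\frac{a(p)\log p}p\,\phi(p)\le342146\,U+O\bigl(U^{5/8}+\log(|t|+2)\bigr).
\]
Given $\eps>0$, choose $r\ge\max(3,\,7\cdot10^5/\eps)$. From now on constants depend only on $A$ and $\eps$. We get
\begin{equation}\label{MAIN}
\sum_p\frac{a(p)\log p}{p}\,\cos(t\log p)\Bigl(1-\frac{\log p}U\Bigr)_+\ \ge\ -\frac\eps2\,U-C\log(|t|+2).
\end{equation}
This holds for all real $t$ and all $U>0$, the range $U<2$ being trivial.

Let $\delta=\sigma-1\in(0,1]$. The measure $\delta^2U\e^{-\delta U}\d U$ on $(0,\infty)$ has mass $1$ and mean $2/\delta$, and it integrates $(1-\log p/U)_+$ to $p^{-\delta}$. Integrate (\ref{MAIN}) against it. Higher prime powers contribute $O(1)$ to $L'/L(s,A)$, so we obtain (\ref{T1}) below.

Put $\sigma_0=1+1/\log(|t|+3)$. For $\sigma\ge\sigma_0$, the Euler product gives
\[
|L(s,A)|^{-1}\le\zeta(\sigma_0)^{2g}\ll\log^{2g}(|t|+3).
\]
For $\sigma<\sigma_0$, integrating (\ref{T1}) from $\sigma$ to $\sigma_0$ gives
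\[
\log|L(\sigma+\mi t,A)|\ge\log|L(\sigma_0+\mi t,A)|-\eps\log\frac1{\sigma-1}-O(1).
\]
Together these prove (\ref{T2}).

Finally, apply (G) to $F=1/L(s,A)$ with $k=2g$. By (\ref{T2}) the maximum in (G) is $O(\delta^{-\eps})$, so the integral is $O((\log x)^\eps)$. This proves (\ref{T3}).

\subsection*{Recapitulation}

{\bf Theorem} (nonvanishing on the edge, and the prime number theorem).
\emph{Assume ERH. Let $A$ be an abelian variety over a number field $F$, and put $g=[F:\Q]\dim A$. For every $\eps>0$ there is $C=C(A,\eps)$ such that, for $1<\sigma\le2$, real $t$ and $x\ge2$,}
\begin{align}
\Re\frac{L'}L(\sigma+\mi t,A)&\le\frac\eps{\sigma-1}+C\log(|t|+2),\label{T1}\\[3pt]
\frac1{|L(\sigma+\mi t,A)|}&\le C\,(\sigma-1)^{-\eps}\log^{2g}(|t|+3),\label{T2}\\[3pt]
\Bigl|\sum_{n\le x}\mu_A(n)\Bigr|&\le\frac{C\,x}{(\log x)^{1-\eps}}\,.\label{T3}
\end{align}
\emph{In particular, if $L(s,A)$ continues meromorphically to a point of the line $\Re s=1$, it does not vanish there.}
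\medskip

Weil's bound alone gives these inequalities with $2g$ in place of $\eps$. It thus allows a zero of order $2g$ in (\ref{T2}), and gives no cancellation in (\ref{T3}).

The case $t=0$ of (\ref{T2}) says that the Dirichlet mean of $a(p)$ has a nonnegative lower limit. Since $a(p)\le2g$, this has a concrete consequence. For any smooth projective geometrically connected curve $Y/\Q$ of genus $g$, the primes with
\[
\#Y(\F_p)\le p+1+\eps\sqrt p
\]
have lower Dirichlet density at least $\eps/(2g+\eps)$.

Nonvanishing on $\Re s=1$ was known, without ERH, for automorphic $L$-functions \cite{JS}, and hence for potentially automorphic $A$. This covers abelian varieties with complex multiplication, elliptic curves over totally real and CM fields \cite{Ta,Ten}, and abelian surfaces over totally real fields \cite{BCGP}. We know of no earlier result of this kind, even under ERH, for a general elliptic curve over an arbitrary number field or for a general curve of large genus over $\Q$. Deligne's form of the Hadamard--de la Vall\'ee Poussin argument \cite[\S2]{D2} requires the continuation of a whole family of auxiliary $L$-functions.

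Several ingredients of the proof have precedents. Bounding prime sums by a discriminant through positivity is the method of Stark, Odlyzko and Serre \cite{Od}. Reading cohomology off the average of fibral point counts goes back to Nagao \cite{Na,RS}. Over finite fields, the zeta functions of hyperplane sections determine the $H^1$ of a variety \cite[\S4.5]{D2}. Equidistribution of random polynomials modulo primes was used by Konyagin \cite{Ko} and, together with ERH, by Breuillard and Varj\'u \cite{BV}. What we believe is new is the passage to $A^r$ with a bound (\ref{DISC}) whose leading constant is independent of $r$.

\section{A zero-free region from a single functional equation.}

Suppose now that the Hasse--Weil conjecture holds for $A$ itself. That is, with $N_A$ the conductor, suppose that
\[
N_A^{s/2}(2\pi)^{-gs}\,\Gamma(s+\hf)^g\,L(s,A)
\]
is entire of order one and invariant up to sign under $s\mapsto1-s$. Its zeros satisfy $\Re\rho\le1$. For any one zero $\rho=\beta+\mi\gamma$ and for $1<\sigma\le2$, the Hadamard product gives
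\[
\frac1{\sigma-\beta}\le\Re\frac{L'}L(\sigma+\mi\gamma,A)+O\bigl(\log(|\gamma|+2)\bigr).
\]
By (\ref{T1}) with $\eps=\hf$, the right side is at most $\frac1{2(\sigma-1)}+\Omega$, where $\Omega=C'\log(|\gamma|+2)\ge1$. Take $\sigma=1+1/(4\Omega)$. Then $\sigma-\beta\ge1/(3\Omega)$, and so $1-\beta\ge1/(12\,\Omega)$.

Under ERH, the Hasse--Weil conjecture for $A$ therefore implies the classical zero-free region
\begin{equation}\label{ZFR}
L(\sigma+\mi t,A)\ne0\qquad\mbox{for}\quad\sigma>1-\frac{c(A)}{\log(|t|+2)}\,.
\end{equation}
The usual contour argument \cite[\S5.6]{IK} then gives
\[
\sum_{p\le x}a(p)\log p\ll x\exp\bigl(-c'(A)\sqrt{\log x}\,\bigr).
\]
The classical proof of (\ref{ZFR}) also needs the analytic properties of the Rankin--Selberg function $L(s,A\times A)$. Here nothing is assumed about it.

\section{Arithmetic schemes, and what remains open.}

Let $\cX$ be an integral scheme, flat and of finite type over $\Z$, of dimension $d\ge2$, with geometrically irreducible generic fibre. Its zeta function converges for $\sigma>d$ and continues meromorphically to $\sigma>d-\hf$ \cite{S1}. The Riemann Hypothesis for schemes predicts that its poles have integral real part. The first line on which this is in question is $\sigma=d-\hf$.

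Let $A$ be the Albanese variety of a smooth projective model of the generic fibre. For almost all $p$, and uniformly in $q=p^k$, the trace formula, Poincar\'e duality and Deligne's bounds give
\[
\#\cX(\F_q)=q^{d-1}-q^{d-3/2}\sum_j\alpha_j(p)^k+O(q^{d-2}).
\]
At the remaining primes, $\#\cX(\F_q)\ll q^{d-1}$. Hence
\[
\zeta(\cX,s)=\frac{\zeta(s-d+1)}{L(s-d+\frac32,A)}\;G(s),
\]
where $\log G$ is holomorphic and bounded for $\sigma\ge d-\frac34$. By (\ref{T2}), under ERH, for every real $t$ and every $\eps>0$,
\begin{equation}\label{SCH}
\zeta(\cX,\sigma+\mi t)\ll(\sigma-d+\hf)^{-\eps}\qquad\mbox{as }\sigma\downarrow d-\hf .
\end{equation}
So $\zeta(\cX,s)$ has no pole on the line $\Re s=d-\hf$.

Two limits of the method should be stated. First, it gives no zero-free half-plane. As far as we know, this remains open even for one non-CM elliptic curve over $\Q$ (see \cite{So}).

Second, it does not prove the reverse of (\ref{MAIN}). Without a continuation of $L(s,A)$, we therefore cannot conclude that $a(p)$ has mean zero. Some further input appears to be needed. Over a function field the analogue of ERH is a theorem, and yet the $L$-function of a constant abelian variety does have poles on the edge of its critical strip.

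\end{document}
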